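# Almost exponentially many solutions of a mean field equation on $\mathbb S^2$ and on closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\epsilon>0$ and every sufficiently large $\rho$, the mean field equation on the round sphere has at least $\exp(\rho^{1-\epsilon})$ pairwise non-congruent solutions, none of them axially symmetric. On any closed oriented surface, with any smooth positive weight and for all large $m$, at least $\exp(m^{1-\epsilon})$ families of solutions blow up at $m$ points as $\rho\downarrow8\pi m$. On the sphere these families have trivial symmetry group, and the exponent $1$ is optimal for the number of blow-up configurations, counted by connected components. No genericity or nondegeneracy is assumed.

## 1. Introduction

This paper concerns the number of solutions of the mean field equation
$$\Delta_gu+\rho\Big(\frac{e^u}{\int_{\mathbb S^2}e^u}-\frac1{4\pi}\Big)=0\tag{1.1}$$
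on the round unit sphere, and of its general form
$$\Delta_gu+\rho\Big(\frac{he^u}{\int_\Sigma he^u}-\frac1{|\Sigma|}\Big)=0\tag{1.2}$$
on a closed connected oriented surface $(\Sigma,g)$, with $h$ smooth and positive. Two solutions are *congruent* if they differ by an isometry and an additive constant.

Li [18] showed that blow-up requires $\rho\to8\pi m$ with $m\in\mathbb N$. Chen and Lin [3, 4] located the blow-up points at critical points of a logarithmic energy and computed the degree. The degree grows at most polynomially in $\rho$, and on the sphere it vanishes for $\rho>16\pi$. Djadli [9] proved existence for all $\rho\notin8\pi\mathbb N$. De Marchis [7] obtained multiplicity from the Morse inequalities for generic $(g,h)$, a condition that excludes (1.1).

Equation (1.1) has only constant solutions for $8\pi<\rho\le16\pi$, by Gui and Moradifam [14], and for $\rho=24\pi$, by Chen, Gui, Moradifam and Zhang [5]. Axially symmetric solutions were studied in [21, 10]. Gui and Hu [13] constructed solutions without axial symmetry that blow up at the vertices of a regular tetrahedron. They indicated the same construction for the equilateral triangle and the other platonic solids. Further branches were found by bifurcation in [11]. Esposito and Figueroa [12] showed, under a sign condition, that blow-up occurs at every stable critical set of the energy, and in particular at its minimizers.

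None of these results gives a lower bound of the form $\exp(\rho^c)$. Yet the computations of Amore, Figueroa and Ramos [1] suggest that the logarithmic energy on the sphere has exponentially many critical configurations. We prove lower bounds of order $\exp(\rho^{1-\epsilon})$.

The main step is a construction of critical configurations. Some of the points form *islands* made of concentric rings, and the numbers of points on the rings serve as a label. We maximize the energy over the unstable modes of the islands and minimize it over their positions and over the remaining points. We do not control where the islands go. Instead we also minimize over the set of islands present, with a small reward for each. A damaged island could then be dissolved at a profit, so all surviving islands are intact, and an energy count shows that most of them survive. To reach every large $\rho$ on the sphere, we place bubbles at such a configuration and let a belt along the equator carry the remaining mass.

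Several ingredients come from earlier work. The spectrum of one vortex ring is due to Havelock [15]. Neutral discs, and screening regions that exclude other charges, are familiar in Coulomb systems [19, 20]. The profile of the belt appears in the work of Kowalczyk, Pistoia and Vaira [16]. The gluing of bubbles is a version of [2, 8, 13] in which we track the dependence on their number.

Section 2 states the results. Sections 3–5 reduce (1.1) to a finite dimensional problem. Section 6 constructs the islands. Section 7 solves the reduced problem and completes the proofs.

## 2. Main Results and Preliminaries

Let $G$ be the Green's function with mean zero, $-\Delta_gG(\cdot,y)=\delta_y-1/|\Sigma|$, and let $H$ be its regular part. Put $\Gamma=2\pi G$, $V(x)=\frac14\log h(x)+\pi H(x,x)$, and
$$E_m(x_1,\dots,x_m)=\sum_{i<j}\Gamma(x_i,x_j)+\sum_iV(x_i).$$
For (1.1) this is $-\sum_{i<j}\log|x_i-x_j|$, up to a constant. Solutions *blow up at* $x=(x_1,\dots,x_m)$ if $\rho he^u/\int he^u\to8\pi\sum\delta_{x_j}$ as measures. In that case $x$ is a critical point of $E_m$ [3].

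**Theorem 2.1.** For every $\epsilon>0$ there is $\rho_\epsilon$ such that, for every real $\rho\ge\rho_\epsilon$, equation (1.1) has at least $\exp(\rho^{1-\epsilon})$ pairwise non-congruent solutions that are not axially symmetric.

**Theorem 2.2.** Let $(\Sigma,g)$, $h$ and $\epsilon>0$ be given. For every sufficiently large $m$ there are at least $\exp(m^{1-\epsilon})$ compact sets $\mathcal K$ of critical points of $E_m$ with the following properties.

1. Configurations from different sets are not related by an isometry and a permutation.
2. For each $\mathcal K$ and all $\rho$ in a right neighborhood of $8\pi m$, equation (1.2) has a solution $u_\rho$. Along subsequences, $u_\rho$ blows up at a point of $\mathcal K$ as $\rho\downarrow8\pi m$.

In particular, these solutions are pairwise non-congruent for $\rho$ close to $8\pi m$.

**Corollary 2.3.** For (1.1), the configurations in Theorem 2.2 can be chosen with trivial stabilizer in $O(3)$, and so can the solutions for $\rho$ close to $8\pi m$. Let $N(m)$ be the number of connected components of the critical set of $E_m$, modulo $O(3)$ and permutations, that contain a blow-up configuration. Then
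$$\lim_{m\to\infty}\frac{\log\log N(m)}{\log m}=1.$$

*Remark 1.* Our configurations are saddle points, so we make no claim about the number of local minima of $E_m$. The upper bound in Corollary 2.3 concerns blow-up configurations, not solutions. We do not decide whether $\rho^{1-\epsilon}$ can be replaced by $c\rho$.

A compact set $\mathcal K$ of critical points of $E_m$ is *stable* if, for each closed neighborhood $U$ of $\mathcal K$, every function sufficiently close to $E_m$ in $C^1(U)$ has a critical point in $U$. We use the following case of [12, Theorem 1.1].

**Theorem EF.** If $\mathcal K$ is stable and $8\pi m/|\Sigma|>\max(2K_g-\Delta_g\log h)$, where $K_g$ is the Gauss curvature, then assertion 2 of Theorem 2.2 holds for $\mathcal K$.

We treat two settings at once. Each has a large parameter $M$.

**(A)** $\Sigma$ and $V$ are as above, $M=m$ and $n=1$. A configuration is any set of $m$ points.

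**(B)** $\Sigma=\mathbb S^2$, $V=0$, $M$ is real, $n$ is an integer in $[\log^2M,2\log^2M]$, and $m=n\lfloor M/n^2\rfloor$. Let $\xi$ be the stereographic coordinate that vanishes at the north pole, and let $S$ be the south pole. A configuration is a set of $m$ points of $\{0<|\xi|<1/3\}$ that is invariant under rotation by $2\pi/n$. The word *invariant* always refers to this rotation.

In both settings let
$$E(x)=\sum_{i<j}\Gamma(x_i,x_j)+\sum_i\big[V(x_i)+(M-m)\Gamma(x_i,S)\big],$$
where the last term is absent in (A). In (B) we have $m\log M=o(M)$ and
$$E=-\sum_{i<j}\log|\xi_i-\xi_j|+\frac{M-1}2\sum_i\log(1+|\xi_i|^2)+\text{const}.\tag{2.1}$$

Constants $c,C>0$ are independent of $M$. A quantity is *negligible*, written $O(M^{-\infty})$, if it is $O(M^{-k})$ for every $k$.

**Proposition 2.4.** Let $\epsilon>0$, and let $T=T_M$ be a smooth function of the configuration with negligible $C^3$ norm. For large $M$, the function $E+T$ has at least $\exp(M^{1-\epsilon})$ critical configurations with the following properties. Their points are $M^{-4}$-separated, and lie in $\{|\xi|\le1/4\}$ in case (B). No isometry brings one of them within Hausdorff distance $M^{-5}$ of another.

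## 3. Approximate Solution

In Sections 3–5 we are in setting (B) with $M=\rho/8\pi$. The integer $n$ will be chosen in Lemma 4.1. The northern hemisphere is $\mathbb D=\{|\xi|\le1\}$, with $g=4(1+|\xi|^2)^{-2}|d\xi|^2$. Put
$$b=(2M-2)\log(1+|\xi|^2),\qquad\mathcal N\varrho(\xi)=-\frac1{2\pi}\int_{\mathbb D}\log\big(|\xi-\xi'|\,|1-\xi\bar\xi'|\big)\varrho(\xi')\,d\xi'.$$
Suppose that a positive continuous function $\varrho$ satisfies
$$\log\varrho=b+\mathcal N\varrho+\text{const},\qquad\int_{\mathbb D}\varrho=4\pi M.\tag{3.1}$$
Then $u=\log(\frac14(1+|\xi|^2)^2\varrho)$ solves $\Delta_gu+e^u=2M$ with zero normal derivative on the equator. Its even extension solves (1.1) and has $\int e^u=\rho$.

We begin with the belt. Let $\mathcal R=\{3/4\le|\xi|\le1\}$, $t=-\log|\xi|$ and $t_0=\log(4/3)$.

**Lemma 3.1.** There are a radial density $\varrho_0$, supported in $\mathcal R$ and of mass $4\pi M-8\pi m$, and a function $w=b+\mathcal N\varrho_0+\text{const}$, such that
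$$\varrho_0=|\xi|^{-4m}e^w\ \text{ on }\mathcal R,\qquad|w|\le CM\ \text{ on }\mathbb D,\qquad w\le-cM\ \text{ on }\mathbb D\setminus\mathcal R.$$
Uniformly in $n$, the function $P=|\xi|^2\varrho_0$ satisfies
$$P(t)=2\alpha^2\operatorname{sech}^2(\alpha t)+O(\alpha e^{-\alpha t})\quad(t\ge0),\qquad\alpha=M-2m+O(1).\tag{3.2}$$

*Proof.* For $\alpha=M(1+o(1))$, solve on $[0,t_0]$
$$U''+e^U=(2M-2)\operatorname{sech}^2t,\qquad U(0)=\log2\alpha^2,\quad U'(0)=0.$$
With $x=\alpha t$, write $e^U=2\alpha^2e^{\psi(x)}\operatorname{sech}^2x$. Then $\psi(0)=\psi'(0)=0$ and
$$0\le\psi''+2(e^\psi-1)\operatorname{sech}^2x\le2.1/\alpha.$$
For $x\le\alpha^{1/3}$, Gronwall's inequality gives $|\psi|\le C(1+x)^2/\alpha$ and $|\psi'|\le C(1+x)/\alpha$. For larger $x$ we use $\psi''\le2\operatorname{sech}^2x+2.1/\alpha$ to get $\psi'\le2.1t_0+o(1)<2/3$.

Hence $P=e^U1_{[0,t_0]}$ has the expansion (3.2). We also get $|U|\le CM$ and $U(t_0)\le-cM$. Since $\int P=2\alpha+O(1)$ is continuous in $\alpha$, we can choose $\alpha=M-2m+O(1)$ with $\int P=2M-4m$.

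Set $w=U+(2-4m)t$ on $\mathcal R$. Then $-\Delta(w-b)=\varrho_0$ there, and $\partial_t(w-b)=0$ at $t_0$. Extend $w-b$ inward as a constant. The bounds follow because $b$ increases with $|\xi|$. ∎

Let $\mathcal Z$ be the set of invariant $m$-point subsets of $\{0<|\xi|<1/2\}$ with $|\xi_i-\xi_j|>M^{-6}$ for $i\ne j$. For such a set, define scales and an approximate density by
$$8\lambda_j^2=e^{w(\xi_j)}\prod_{i\ne j}|\xi_i-\xi_j|^{-4},\qquad\bar\varrho=e^w\prod_j(\lambda_j^2+|\xi-\xi_j|^2)^{-2}.$$
Since $m\log M=o(M)$, we have $e^{-CM}\le\lambda_j\le e^{-cM}$.

Let $B(y)=8(1+|y|^2)^{-2}$ and $Y(y)=\chi(|y|)y$, where $\chi\ge0$ is a fixed smooth cut-off equal to $1$ near $0$. With $y=(\xi-\xi_j)/\lambda_j$, put $B_j=\lambda_j^{-2}B(y)$ and $Y_j=Y(y)$. Also put $Y_0=1$. The $j$-th *core* is $\mathcal C_j=\{|\xi-\xi_j|\le\lambda_j^{1/2}\}$.

**Lemma 3.2.** Uniformly on $\mathcal Z$, we have $\bar\varrho=(1+O(M^{-\infty}))\varrho_0$ on $\mathcal R$ and $\bar\varrho=(1+O(M^{-\infty}))B_j$ on $\mathcal C_j$. On the rest of $\mathbb D$, the density $\bar\varrho$ is bounded and has negligible integral. Up to negligible errors, $\bar\varrho$ satisfies (3.1) and $\int\bar\varrho Y_j=0$ for $j\ge1$.

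*Proof.* The product of $1-\xi_j/\xi$ over an orbit is $1-(\xi_j/\xi)^n$, and $(2/3)^n$ is negligible. This proves the estimate on $\mathcal R$. For the same reason, $\sum_j\log|1-\xi\bar\xi_j|$ is negligible on $\mathbb D$.

On $|\xi-\xi_j|\le M^{-8}$, the function $\log(\bar\varrho/B_j)$ has gradient $O(M^7)$, and it is negligible at $\xi_j$. Outside these discs and $\mathcal R$ we have $\bar\varrho\le e^{-cM}M^{32m}$. This proves the other estimates on $\bar\varrho$. The last assertion now follows from
$$\mathcal N(B_j1_{\mathcal C_j})=-2\log(\lambda_j^2+|\xi-\xi_j|^2)-4\log|1-\xi\bar\xi_j|+O(M^{-\infty}).\qquad∎$$

## 4. The Linearized Operator

The belt is resonant at one angular frequency. We choose $n$ so as to avoid it.

**Lemma 4.1.** For large $M$ one can choose $n$ so that all invariant $\phi\in C(\mathcal R)$ and all $\kappa_0\in\mathbb R$ satisfy
$$\|\phi\|_{L^\infty(\mathcal R)}+|\kappa_0|\le M^C\Big(\|\phi-\mathcal N(\varrho_0\phi)-\kappa_0\|_{L^\infty(\mathcal R)}+\Big|\int\varrho_0\phi\Big|\Big).$$

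*Proof.* Let $\varphi''+P\varphi=0$ with $\varphi(0)=1$ and $\varphi'(0)=0$. In the variable $x=\alpha t$, (3.2) and Gronwall's inequality show that $\varphi-(1-x\tanh x)$ has derivative $O(1/\alpha)$. So $\varphi$ has exactly one zero, and $\partial_t\varphi(t_0)=-\alpha+O(1)$.

By Sturm's theorem, the Neumann operator $-\partial_t^2-P$ on $[0,\infty)$ has spectrum $\{-l_0^2\}\cup[0,\infty)$. For the potential $2\alpha^2\operatorname{sech}^2(\alpha t)$ the lowest eigenvalue is $-\alpha^2$. Thus (3.2) gives $|l_0-(M-2m)|\le C_0$, with $C_0$ independent of $n$.

The integers within $C_0+1$ of $M$ have $O(\log M)$ prime factors in total. Hence some prime $n\in[\log^2M,2\log^2M]$ divides none of them. Since $n\mid m$, this choice gives $\operatorname{dist}(l_0,n\mathbb Z)\ge1$.

Put $\psi=\mathcal N(\varrho_0\phi)+\kappa_0$ and $f=\phi-\psi$. On the half-cylinder $t\ge0$, the function $\psi$ is bounded and satisfies
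$$-\Delta\psi-P\psi=Pf,\qquad\partial_t\psi|_{t=0}=\tfrac1{2\pi}\textstyle\int\varrho_0\phi.$$
Its angular mean has zero derivative at $t_0$. As $|\partial_t\varphi(t_0)|\ge1$, variation of constants bounds this mean by $M^C$ times the data. The other angular modes have frequencies in $n\mathbb Z\setminus\{0\}$, so their $L^2$ norm is at most $\|Pf\|_{L^2}$. This bounds $\phi$ in $L^2(\mathcal R)$. Since $\mathcal N$ maps $L^2$ to $L^\infty$, we then bound $\kappa_0$ and $\|\phi\|_\infty$. ∎

Let $X$ be the space of functions on $\mathbb R^2$ with finite norm $\|(1+|y|)^3f\|_\infty$, and put $\mathcal N_0f=-\frac1{2\pi}\log|\cdot|*f$. By [2], the bounded solutions of $\Delta\varphi+B\varphi=0$ are spanned by
$$\varphi_0=\frac{|y|^2-1}{|y|^2+1},\qquad\varphi_i=\frac{y_i}{1+|y|^2}\quad(i=1,2).$$
We have $\int B\varphi_0=0$ and $\mathcal N_0(B\varphi_0)=\varphi_0-1$. Consequently, for $\kappa\in\mathbb R^2$,
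$$\int\varphi_0\,(f-B\mathcal N_0f-B\kappa\cdot Y)=\int f.\tag{4.1}$$

**Lemma 4.2.** The map $(f,\kappa)\mapsto(f-B\mathcal N_0f-B\kappa\cdot Y,\ \int fY)$ is an isomorphism of $X\times\mathbb R^2$.

*Proof.* It is a compact perturbation of the identity, so it suffices to prove injectivity. Let $(f,\kappa)$ be in the kernel. Testing with $\varphi_i=\mathcal N_0(B\varphi_i)$, $i=1,2$, gives $\kappa=0$, and (4.1) gives $\int f=0$. Then $\mathcal N_0f$ is a decaying solution of $\Delta\varphi+B\varphi=0$, hence a combination of $\varphi_1$ and $\varphi_2$. It vanishes because $\int fY=0$. ∎

For $\phi\in C(\mathbb D)$, $\kappa_0\in\mathbb R$ and $\kappa_1,\dots,\kappa_m\in\mathbb R^2$, define
$$\mathcal L(\phi,\kappa)=\Big(\phi-\mathcal N(\bar\varrho\phi)-\sum_{j=0}^m\kappa_j\cdot Y_j,\ \ \Big(\int\bar\varrho\phi Y_j\Big)_{j=0}^m\Big).$$
We restrict to invariant functions and to vectors that rotate with the points $\xi_j$. All norms are supremum norms.

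**Proposition 4.3.** The operator $\mathcal L$ is invertible, and $\|\mathcal L^{-1}\|\le M^C$.

*Proof.* By the Fredholm alternative we only need the a priori bound. Let
$$\mathcal G=\|\mathcal L(\phi,\kappa)\|+O(M^{-\infty})\|(\phi,\kappa)\|.$$
Put $f_j(y)=B(y)(\phi1_{\mathcal C_j})(\xi_j+\lambda_jy)$ and $t_j=\int f_j$. By Lemma 3.2, on $\mathcal C_j$ we have $\mathcal N(\bar\varrho\phi)+\kappa_0=\mathcal N_0f_j+c_j+O(\mathcal G)$. Here $c_j$ is a constant with
$$|c_j|\le M^C\big(|\kappa_0|+\|\phi\|_{L^\infty(\mathcal R)}+\max_i|t_i|\big).$$
Multiply the first component of $\mathcal L$ by $B$. The tails outside the core are negligible in $X$, so
$$f_j-B\mathcal N_0f_j-B\kappa_j\cdot Y=c_jB+O_X(\mathcal G),\qquad\int f_jY=O(\mathcal G).$$
Since $\int B\varphi_0=0$, identity (4.1) gives $t_j=O(\mathcal G)$, whatever the size of $c_j$.

The cores therefore contribute $O(M\mathcal G)$ to the equation on $\mathcal R$ and to $\int\bar\varrho\phi$. Lemma 4.1 bounds $\|\phi\|_{L^\infty(\mathcal R)}$ and $\kappa_0$, and hence every $c_j$, by $M^C\mathcal G$. Lemma 4.2 then bounds $\|f_j\|_X$ and $\kappa_j$ in the same way. Finally, the equation itself gives $\|(\phi,\kappa)\|\le M^C\mathcal G$, and the negligible term is absorbed. ∎

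## 5. Reduce to Finite Dimensions

**Proposition 5.1.** There is a smooth function $T$ with negligible $C^3$ norm such that every $M^{-4}$-separated critical configuration of $E+T$ yields a solution $u$ of (1.1) with $\int e^u=\rho$. The set $\{u>\sqrt M\}$ contains the configuration and its mirror image in the equator, and lies within distance $e^{-cM}$ of their union.

*Proof.* For a point of $\mathcal Z$, consider the intermediate problem
$$\log\varrho=b+\mathcal N\varrho+\sum_{j=0}^m\kappa_j\cdot Y_j,\qquad\int\varrho=4\pi M,\qquad\int\varrho Y_j=0\quad(j\ge1).\tag{5.1}$$
Write $\varrho=\bar\varrho e^\phi$. For a suitable $\kappa_0$, the error at $\phi=0$ is negligible. The linearization is $\mathcal L$, and the second derivatives are $O(M^C)$ for $\|\phi\|_\infty\le1$. The contraction principle gives a locally unique solution with negligible $\phi$. Put
$$\mathcal F=\int_{\mathbb D}\varrho\big(\log\varrho-b-\tfrac12\mathcal N\varrho\big).$$

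We evaluate $\mathcal F$ with Lemma 3.2. The entropy of the $j$-th core is $-16\pi\log\lambda_j+\text{const}$, and its self-interaction is $16\pi\log\lambda_j+\text{const}$. The potential $\mathcal N\varrho_0$ is constant on $|\xi|\le3/4$, and the image terms between cores have negligible sum. By (2.1),
$$\mathcal F=-32\pi(E+T_0)+\text{const},\qquad T_0=O(M^{-\infty}).\tag{5.2}$$

Next we show that $T_0$ is smooth, with derivatives of order $k$ bounded by $M^{C_k}$. Fix a point of $\mathcal Z$ and let primes denote a nearby one. The diffeomorphism
$$\Psi(\xi)=\xi+\sum_j\chi(M^7|\xi-\xi_j|)\big[\xi_j'-\xi_j+(\lambda_j'/\lambda_j-1)(\xi-\xi_j)\big]$$
satisfies $Y_j'\circ\Psi=Y_j$. Pull back the density by $\Psi$. In (5.1) and in $\mathcal F$, this replaces $b$ by $b\circ\Psi+\log\det D\Psi$ and adds a bounded kernel to that of $\mathcal N$. The singular part of the kernel changes by the logarithm of the modulus of the difference quotient of $\Psi$. The derivatives of $\log\lambda_j$ are polynomially bounded, so the derivatives of all these terms with respect to the $\xi_j'$ are polynomially bounded in the supremum norm. The implicit function theorem and Proposition 4.3 prove the claim.

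Interpolate between these bounds and (5.2) on balls of radius $M^{-6}$. This shows that $T_0$ is negligible in $C^3$ where $|\xi_j|<1/3$ and $|\xi_i-\xi_j|\ge M^{-5}$. We obtain $T$ by multiplying $T_0$ by a cut-off with polynomially bounded derivatives, which vanishes when some $|\xi_i-\xi_j|\le M^{-5}$ and equals $1$ near all $M^{-4}$-separated configurations.

It remains to show that $\kappa_j=0$ for $j\ge1$ at a critical point of $\mathcal F$. Differentiating $\mathcal F$ and the constraints in (5.1) gives
$$\dot{\mathcal F}=-\sum_{j\ge1}\kappa_j\cdot\int\varrho\dot Y_j=\sum_{j\ge1}\frac{\kappa_j}{\lambda_j}\cdot\int\varrho\,DY(y)(\dot\xi_j+\dot\lambda_jy).$$
The matrix $\int B\,DY$ is a positive multiple of the identity, and $|\dot\lambda_j|\le e^{-cM}\max|\dot\xi_i|$. The choice $\dot\xi_j=\kappa_j/\lambda_j$ therefore gives $\dot{\mathcal F}\ge c\sum|\dot\xi_j|^2$. So (3.1) holds at critical points.

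Finally, $u(\xi_j)\ge cM$, while $u\le C\log M$ on $\mathbb D$ outside the cores. ∎

## 6. The Islands

From now on we work in either setting, and the local notation of Sections 3–5 is released. Fix an even integer $p\ge6$ with $2/(p-1)<\epsilon$. Let $s$ be an even integer with $|s-M^{1/(p-1)}|\le1$, and put
$$L=\lceil\log^2M\rceil,\qquad\delta=s^{-1/3},\qquad\ell=\Big(\frac{s|\Sigma|}{\pi M}\Big)^{1/2}=O(s^{-2}),\qquad\beta=\frac M{|\Sigma|}\,dA.$$
We write $\tilde O(X)$ for a quantity bounded by $L^CX$. In particular $n=\tilde O(1)$.

Dilate the standard charts of a constant curvature metric conformal to $g$; on the round sphere use $g$ itself. This gives, for each unit tangent vector $e$, a conformal coordinate $z$ centered at the base point and depending smoothly on $e$. Write $D_e(R)=\{|z|<R\}$ and normalize by $\beta(D_e(1))=s$. For $|z|<2$,
$$g=\ell^2(1+O(\ell))|dz|^2,\qquad\beta=\frac s\pi(1+O(\ell))\,dz,\qquad\Gamma(z,z')=-\log|z-z'|+c_e+O(\ell).\tag{6.1}$$
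Here $c_e=O(\log M)$, and the errors are $O(\ell)$ with all their derivatives. Choose $b_e=\frac s2|z|^2+O(s\ell)$, smoothly in $e$, with $\Delta b_e=2\pi\beta$. Then $\Gamma(\cdot,x)-b_e/M$ is harmonic away from $x$.

For a set $Z$ of $s$ points in the chart, define
$$\mathcal E_e(Z)=\frac12\sum_{z\ne z'}\Gamma(z,z')+\sum_z\Big[V(z)+\Big(1-\frac sM\Big)b_e(z)\Big],$$
$$\mathcal E^0(Z)=-\frac12\sum_{z\ne z'}\log|z-z'|+\frac s2\sum_z|z|^2.$$

An island will have $p$ rings, carrying fractions $\gamma_1,\dots,\gamma_p$ of its points. Their radii are given by $r_j^2=\gamma_1+\dots+\gamma_{j-1}+\gamma_j/2$, and we put $r=r_p$. The second variation in the angular mode $l\ge1$ will be the following form on $\mathbb C^p\times\mathbb C^p$:
$$Q_l(x,y)=\sum_j\Big(\frac{r_j^2}{2\gamma_j}|x_j+y_j|^2-\frac l2\operatorname{Re}x_j\bar y_j\Big)-l\sum_{i<j}\Big(\frac{r_i}{r_j}\Big)^l\operatorname{Re}x_i\bar y_j.$$
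Let $X_j=\sum_{i\le j}(r_i/r_j)^lx_i$.

**Lemma 6.1.** There is a closed ball in the open simplex $\{\gamma_j>0,\ \sum\gamma_j=1\}$ on which $r^2\le0.5005$, $r_j^2\ge500r_{j-1}^2$, and the following holds uniformly. For every $l\ge1$, the restriction of $Q_l$ to $\{X_p=0\}$ is nondegenerate, with inverse $O(l^C)$. The critical value of $Q_l$ on $\{X_p=q\}$ is $\frac l2\tau_l|q|^2$, where
$$\tau_2\ge0.49,\qquad\tau_l\le-0.49\quad(l\ge3).$$

*Proof.* We require $\gamma_j>1000(\gamma_1+\dots+\gamma_{j-1})$. This gives the bounds on the radii, and also
$$\kappa_j:=\frac{l\gamma_j}{4r_j^2}\in[0.499\,l,\ 0.5\,l],\qquad t_j:=\Big(\frac{r_{j-1}}{r_j}\Big)^{2l}\le500^{-l},\qquad t_1:=0.$$
The form $Q_l$ is uniformly convex in $y$. Its minimum over $y$ is
$$\frac l2\sum_j\Big(|X_j|^2-t_j|X_{j-1}|^2-\kappa_j\big|X_j+\sqrt{t_j}X_{j-1}\big|^2\Big).$$
Eliminate $X_1,\dots,X_{p-1}$ in turn. The pivots $d_j$ and the number $\tau_l=\tau^{(p)}$ are given by
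$$\tau^{(1)}=1-\frac l2,\qquad d_j=\tau^{(j-1)}-(1+\kappa_j)t_j,\qquad\tau^{(j)}=1-\kappa_j-\frac{\kappa_j^2t_j}{d_j}.$$
For $l=1$, induction gives $\tau^{(j)}\ge0.49$ and $d_j\ge0.48$. For $l\ge3$ it gives $\tau^{(j)}\le-0.49$ and $d_j\le-0.49$.

For $l=2$ a single ring is degenerate, so we add rings in pairs. The recursion does not change when $\gamma$ is rescaled. If $\tau^{(j-1)}=0$, then $d_j\ne0$ and $\tau^{(j)}=1/(1+\kappa_j)\ge1/2$. This applies to $j=2$. Suppose that $\tau^{(j)}>0.49$ for some even $j$, and take $\gamma_{j+1}=N$ and $\gamma_{j+2}=2000N$. As $N\to\infty$, we have $d_{j+1}\to\tau^{(j)}$ and $\tau^{(j+1)}\to0$, while $t_{j+2}$ has a positive limit. So $d_{j+2}\ne0$ and $\tau^{(j+2)}>0.49$ for large $N$. These finitely many conditions are open in $\gamma$.

All pivots are thus bounded away from zero. The matrices have fixed size and entries $O(l^2)$, so Cramer's rule bounds the inverse. ∎

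A *type* is a $p$-tuple $k$ of odd integers with sum $s$ such that $\gamma=k/s$ lies in this ball. There are at least $cs^{p-1}\ge cM$ types.

Given a type and phases $\theta\in(\mathbb R/2\pi\mathbb Z)^p$, let $Z(\theta,a)$ consist of the points
$$r_jw\,e^{\zeta_j(w)},\qquad w^{k_j}=e^{ik_j\theta_j},\qquad\zeta_j(w)=\sum_{|l|<k_j/2}a_{j,l}w^l,\qquad a_{j,0}\in\mathbb R,$$
for $1\le j\le p$. Put $\|a\|_i=\sum(1+|l|)^i|a_{j,l}|$ for $i=0,1$. The normalized moments are
$$q_l(a)=\frac1{ls}\sum_{z\in Z}(z/r)^l.$$
For $q=(q_2,\dots,q_L)$ we use the norm $|q|^2=\sum l|q_l|^2$.

**Lemma 6.2.** Let $|q|\le2\delta$. On the set $\{a:\ q_1(a)=0,\ q_l(a)=q_l\text{ for }2\le l\le L\}$, the function $\mathcal E_e$ has a nondegenerate critical point with $\|a\|_1=\tilde O(\delta)$. This point is smooth in $(e,\theta,q)$. There is a number $\omega_k$, depending only on the type, such that at this point
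$$\mathcal E^0(Z)-\frac38s^2=\omega_k+\frac{s^2}2\sum_ll\tau_l|q_l|^2+\tilde O(s).\tag{6.2}$$
The critical value $F(q)=\mathcal E_e(Z)$ satisfies
$$\tfrac12D^2F(q)[\dot q,\dot q]=\frac{s^2}2\sum_ll\tau_l|\dot q_l|^2+\tilde O(s^2\delta)|\dot q|^2.\tag{6.3}$$

*Proof.* We regard gradients with respect to $a$ as maps from $\|\cdot\|_1$ to $\|\cdot\|_0$.

*Nonlinear estimates.* On functions on one ring, the $\ell^1$ norm of the discrete Fourier coefficients is an algebra norm. At a point $z$ of the ring,
$$2\partial_\zeta\mathcal E^0=s|z|^2-\sum_{z'\ne z}\frac1{1-z'/z}.$$
For $z'$ on the same ring, $z'/z=\omega e^{\zeta_j(\omega w)-\zeta_j(w)}$, where $\omega\ne1$ is a $k_j$-th root of unity. The exponent has norm at most $|1-\omega|\,\|a\|_1$. For $\|a\|_1\le1/4$, a geometric series shows that the corresponding term has norm at most $2/|1-\omega|$. These bounds add up to $O(s\log s)$. Each $z'$ on another ring contributes $O(1)$.

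The same bounds hold after complexification. By Cauchy's estimates, $\nabla(s^{-2}\mathcal E^0)$ and its first two derivatives are $\tilde O(1)$ for $\|a\|_1\le1/L$. The same is true of $\nabla q_l$ for $l\le L$. By (6.1), the gradient of $s^{-2}(\mathcal E_e-\mathcal E^0)$ and its first two derivatives are $O(s\ell)=O(1/s)$.

*The expansion at $a=0$.* By the choice of the radii, $\nabla(s^{-2}\mathcal E^0)(0)=O(1/s)$. Put $x_j=\gamma_ja_{j,-l}$ and $y_j=\gamma_j\bar a_{j,l}$. Then $q_l(0)=0$ and $dq_l(0)=X_p$ for $l\le L$.

The quadratic part of $\frac s2\sum|z|^2$ on ring $j$ is $sr_j^2\sum_w(\operatorname{Re}\zeta_j)^2$. The quadratic part of the interaction within that ring is
$$-\frac{k_j}2\sum_{l\ge1}l(k_j-l)\operatorname{Re}a_{j,l}a_{j,-l},$$
by the identity $\sum_{\omega\ne1}|1-\omega^l|^2/|1-\omega|^2=l(k_j-l)$. Between different rings we expand $-\log|1-z/z'|$ in powers of $z/z'$, where $|z|<|z'|$. The powers of order at least $\frac12\min k_j$ contribute $O(e^{-cs})$.

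Up to this error, the quadratic part of $s^{-2}\mathcal E^0$ is therefore $\sum_j\gamma_jr_j^2a_{j,0}^2+\sum_lQ_l^*$. Here $Q_l^*$ is obtained from $Q_l$ by multiplying $\frac l2\operatorname{Re}x_j\bar y_j$ by $1-l/k_j$ and omitting the rings with $k_j<2l$. For $l\le L$ we have $Q_l^*=Q_l+\tilde O(1/s)$. For $l>L$, the terms $\operatorname{Re}x_j\bar y_j$ have coefficients of size at least $cl$ and all other coefficients are bounded, so $Q_l^*$ has inverse $O(1/l)$.

*The Lagrange system.* Consider
$$\nabla\Big(s^{-2}\mathcal E_e+\operatorname{Re}\sum_{l\le L}\bar\eta_lq_l(a)\Big)=0,\qquad q_1(a)=0,\quad q_l(a)=q_l.\tag{6.4}$$
At $(a,\eta)=0$ the error is $\tilde O(\delta)$. By Lemma 6.1 and the previous step, the linearization has inverse $\tilde O(1)$. The second derivatives are $\tilde O(1)$. The contraction principle gives a nondegenerate solution of size $\tilde O(\delta)$.

This solution differs by $\tilde O(\delta^2)$ from the solution of the linear system defined by the forms $Q_l$, and its $q$-derivative differs by $\tilde O(\delta)$. Since $\nabla F=-s^2\eta$, this proves (6.3). Since $s^2\delta^3=s$, Taylor's formula gives (6.2) with $\omega_k=\mathcal E^0(Z(0,0))-\frac38s^2$. Here we use that $\mathcal E^0(Z(\theta,0))$ varies with $\theta$ only by $O(e^{-cs})$. ∎

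We call the set $Z$ of Lemma 6.2 an *island*, and we denote its counting measure by $\mu$. It lies in $D_e(0.71)$.

For measures we write $\Gamma(\sigma,\sigma')=\iint_{x\ne y}\Gamma\,d\sigma\,d\sigma'$, and $\Gamma*\sigma$ for the potential. In a chart, put $P_l(\sigma)=\int z^ld\sigma$. The energy $E$ extends to
$$I(\sigma)=\tfrac12\Gamma(\sigma,\sigma)+\int\big[V+(M-m)\Gamma(\cdot,S)\big]d\sigma.$$
We apply $I$ only to measures of mass $m$ made of distinct unit atoms and a nonnegative part with bounded potential.

**Lemma 6.3.** Let $\sigma_\alpha$ be signed measures of total mass zero, supported in pairwise disjoint closed chart discs $\overline{D_\alpha(R)}$. Then
$$\sum_{\alpha<\alpha'}\Gamma(\sigma_\alpha,\sigma_{\alpha'})\le\sum_\alpha\sum_{l\ge1}\frac{|P_l(\sigma_\alpha)|^2}{lR^{2l}}.$$

*Proof.* Assume that the right side is finite. Sweep each $\sigma_\alpha$ onto the boundary of its disc. This changes neither side, and the resulting measures have finite energy. Let $\sigma=\sum\sigma_\alpha$ and $f=\Gamma*\sigma$. Since $\Gamma(\sigma_\alpha,\sigma_\alpha)\ge0$, the left side is at most
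$$\tfrac12\Gamma(\sigma,\sigma)=\int f\,d\sigma-\frac1{4\pi}\int|\nabla f|^2\le\sum_\alpha\Big(\int f\,d\sigma_\alpha-\frac1{4\pi}\int_{D_\alpha(R)}|\nabla f|^2\Big).$$
Each bracket can only increase if we replace $f$ by the harmonic extension $\operatorname{Re}\sum c_lz^l$ of its boundary values. It then equals $\sum_{l\ge1}(\operatorname{Re}c_lP_l-\frac l4R^{2l}|c_l|^2)$. Now maximize over the $c_l$. ∎

For a disc $D$, let $G_D$ be its Dirichlet Green's function, normalized by $-\Delta G_D(\cdot,x)=2\pi\delta_x$. The next lemma *dissolves* an island without changing the field outside its disc.

**Lemma 6.4.** For an island $\mu$, let $D=D_e(1)$ and $U=\int_DG_D(\cdot,x)\,d(\mu-\beta)(x)$. Then
$$U(z)\ge s(1-|z|)(1-|z|-C\delta)\qquad\text{for }0.8\le|z|\le1.\tag{6.5}$$
There is a measure $\nu\ge0$ of mass $s$ on $\overline D$, equal to $\beta$ on $D_e(0.99)$ and with $\Gamma*\nu\le Cs\log M$, that has the following property. If $\sigma\ge0$ has mass $m-s$ and does not charge $D_e(0.8)$, then
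$$I(\sigma+\mu)-I(\sigma+\nu)\ge\omega_k+\frac{s^2}2\sum_ll(\tau_l-r^{2l})|q_l|^2+cs\,\sigma(D_e(0.99))-\tilde O(s).\tag{6.6}$$

*Proof.* We have $G_D(z,z')=\log|1-z\bar z'|-\log|z-z'|$. The Green potential of $\beta$ is $G_D\beta=\frac s2(1-|z|^2)(1+O(\ell))$. For $|z|\ge0.8$,
$$U=-s\log|z|-G_D\beta+s\operatorname{Re}\sum_{l\ge1}r^lq_l(a)(z^{-l}-\bar z^l).$$
The last term is $O(s\delta(1-|z|))$, the part with $l>L$ being negligible. Since $-\log t-\frac12(1-t^2)\ge(1-t)^2$ for $0<t\le1$, we obtain (6.5).

Define $W=U$ on $D_e(0.8)$, $W=\max(U,0)$ on the rest of $D$, and $W=0$ outside $D$. By (6.5), $W=U$ on $D_e(0.99)$, and
$$0\le\int_D(W-U)\,d\beta\le Cs^2\delta^3=Cs.$$
Away from $Z$, the function $W$ is continuous and subharmonic. So $\nu=\mu+\Delta W/2\pi$ is a nonnegative measure of mass $s$. It equals $\beta$ on $D_e(0.99)$ and wherever $W\ne0$. Moreover,
$$\Gamma*(\mu-\nu)=W-\frac1M\int W\,d\beta.$$
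This gives the bound on $\Gamma*\nu$, because $W\ge U$ on $D$ and $\Gamma-G_D=O(\log M)$ on $D\times D_e(0.8)$.

The total charge, including the charge $M-m$ at $S$, is $M$. Hence
$$I(\sigma+\mu)-I(\sigma+\nu)=\int W\,d\sigma+\frac12\int W\,d(\mu+\nu)-\int W\,d\beta+\tilde O(s),$$
where the singular term $G_D(z,z)$ is omitted from $W(z)$ for $z\in Z$. By (6.5), the first integral is at least $cs\,\sigma(D_e(0.99))$. Since $\int W\,d\nu=\int W\,d\beta$, the remaining integrals equal, up to $\tilde O(s)$,
$$\frac12\sum_{z\ne z'}G_D(z,z')-\sum_zG_D\beta(z)+\frac12\int_DG_D\beta\,d\beta=\mathcal E^0(Z)-\frac38s^2-\sum_l\frac{|P_l(\mu)|^2}{2l}+O(s).$$
Now use $P_l(\mu)=ls\,r^lq_l$ and (6.2). ∎

## 7. Solving the Reduced Problem

Let $A$ be a set of types. A *state* $\mathbf y$ of $A$ consists of a unit tangent vector $e_k$, phases $\theta_k$ and a number $u_k\in\mathbb C$ for each $k\in A$, together with an invariant set of $m-ns|A|$ *free points*. Each $k$ stands for $n$ islands, obtained from one another by rotation. We index all $n|A|$ islands by $\alpha$ and impose these constraints:

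- $|u_k|\le\delta$;
- the centers of the islands are at mutual distance at least $1.92\ell$;
- no free point lies in any $D_\alpha(0.8)$;
- in case (B), $|\xi|\le1/5$ at the centers and $|\xi|\le1/4$ at the free points.

The islands of type $k$ have moments $q=(u_k,v_k)$, where $v_k=(q_3,\dots,q_L)$ ranges over the ball $|v_k|\le\delta$. Write $v=(v_k)$ and $|v|^2=\sum|v_k|^2$. Let $I(\mathbf y,v)$ be the energy of the resulting configuration.

In a *relaxed state*, $N\in n\mathbb N$ of the free points are replaced by an invariant measure $\nu\ge0$ of mass $N$. We require that $\nu$ be supported in the region allowed to free points and that $\Gamma*\nu\le NL$.

**Lemma 7.1.** For every state, relaxed or not, $D_v^2I\le-cs^2$. For ordinary states, a negligible change of the coefficients $a$ gives a smooth family of configurations $x(\mathbf y,v)$ with the following properties. The function $J(\mathbf y,v)=(E+T)(x(\mathbf y,v))$ differs negligibly from $I$, together with two derivatives in $v$. If $(\mathbf y,v)$ is a critical point of $J$ at which all constraints are strict, then $x(\mathbf y,v)$ is a critical point of $E+T$.

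*Proof.* In each interaction between a point of an island and a charge outside it, subtract $b_e/M$ to make the kernel harmonic in that point. Expand in Taylor series and truncate at degree $L$. The island lies in $|z|\le0.71$ and the other charges lie in $|z|\ge0.8$, so the remainders are negligible with their derivatives. Thus, for arbitrary small coefficients $a$,
$$E=\sum_\alpha\mathcal E_{e_\alpha}(Z_\alpha)+\mathcal W+O(M^{-\infty}).\tag{7.1}$$
Here $\mathcal W$ depends on each $Z_\alpha$ only through $q_1,\dots,q_L$, and it is affine in the moments of each single island. The same formula holds for relaxed states.

Half the second derivative of $\mathcal W$ in a direction $\dot v$ is $\sum_{\alpha<\alpha'}\Gamma(\sigma_\alpha,\sigma_{\alpha'})$, where $\sigma_\alpha$ is the neutral layer on $\partial D_\alpha(0.95)$ with moments $ls\,r^l\dot q_l$. These discs have disjoint closures. By (6.3) and Lemma 6.3,
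$$\tfrac12D_v^2I[\dot v,\dot v]\le s^2\sum_\alpha\sum_{l\ge3}l\Big(\frac{\tau_l}2+\Big(\frac r{0.95}\Big)^{2l}+o(1)\Big)|\dot q_{\alpha,l}|^2.$$
The bracket is at most $-0.245+0.171+o(1)$, which proves the concavity.

Now fix $(\mathbf y,v)$, so that $\mathcal W$ is constant. By (7.1), the Lagrange system for $E+T$ in all the coefficients $a$ is a negligible perturbation of the product of the systems (6.4). We solve it by the same contraction argument, using the maximum of the norms over $k\in A$. This gives $x(\mathbf y,v)$, nondegenerate under these constraints, and the estimates on $J-I$.

Let $\mathcal X$ be the manifold of all data $(e_k,\theta_k,a_k)_{k\in A}$ and free points, with $a_k$ small and $q_1(a_k)=0$. A critical point of $J$ gives a critical point of $E+T$ on $\mathcal X$. It remains to see that the map from $\mathcal X$ to configurations is a submersion. For fixed $e$, the variables $(\theta,a)$ are local coordinates for $Z$, because $\partial_{\theta_j}\log z$ has mean $i$ on ring $j$, while $\zeta_j$ has real mean. The only restriction is then $\sum_Zz=0$. Moving the base point of $e$ by $\ell w$ changes this sum, computed in the old chart, by $s(w+O(\ell|w|))$ to first order. This supplies the two missing directions. ∎

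In particular, if $v^*$ maximizes $J(\mathbf y,\cdot)$, then for all admissible $v$
$$J(\mathbf y,v^*)\ge J(\mathbf y,v)+cs^2|v-v^*|^2.\tag{7.2}$$
The same holds for $I$.

**Lemma 7.2.** In a relaxed state $\mathbf y$, one can replace $\nu$ by $N$ points of its support so that the resulting state $\hat{\mathbf y}$ satisfies
$$\max_vJ(\hat{\mathbf y},v)\le\max_vI(\mathbf y,v)+\tilde O(N).$$

*Proof.* Take $N/n$ independent points with law $\nu/N$, and let $\hat\nu$ be the counting measure of their orbits. Then $\mathbb E\hat\nu=\nu$. Pairs from different orbits have expected energy $(1-n/N)\frac12\Gamma(\nu,\nu)\le\frac12\Gamma(\nu,\nu)$. Pairs within an orbit contribute $\tilde O(N)$, by the bound on $\Gamma*\nu$ at the north pole. Thus $\mathbb EI(\hat{\mathbf y},v)-I(\mathbf y,v)$ is independent of $v$ and at most $\tilde O(N)$.

The function $f=\Gamma*(\hat\nu-\nu)$ is harmonic in each $D_\alpha(0.8)$. Truncate its Taylor series as in (7.1). Up to a negligible error, $I(\hat{\mathbf y},v)-\mathbb EI(\hat{\mathbf y},v)$ is then an affine function of $v$ with mean zero. By the Cauchy–Schwarz inequality, its linear part has norm $\tilde O(s)\|\nabla f\|$, where the norm is that of $L^2(\bigcup_\alpha D_\alpha(r))$.

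The discs $D_\alpha(r)$ are at distance at least $0.05\ell$ from the support of $\nu$. Independence therefore gives $\mathbb E\|\nabla f\|^2\le CNn\log M$. Applying (7.2) to $I(\mathbf y,\cdot)$, we get
$$\mathbb E\max_vI(\hat{\mathbf y},v)\le\max_vI(\mathbf y,v)+\tilde O(N)+\tilde O(1)\,\mathbb E\|\nabla f\|^2.$$
Some outcome is no worse than the mean. ∎

Let $\Omega=\Sigma$ in case (A). In case (B), let $\Omega$ be the cap about the north pole with $\beta(\Omega)=m$. Put $\beta_0=\beta|_\Omega$ and $K=\lfloor c_1m/(ns)\rfloor$. We fix $c_1\in(0,1/2)$ so small that $\Omega$ contains an invariant family of $nK$ discs $D_e(1)$ with centers at least $3\ell$ apart. For $|A|\le K$ define
$$\Lambda(A)=\min_{\mathbf y}\max_vJ(\mathbf y,v),\qquad\Theta(A)=\Lambda(A)-n\sum_{k\in A}\omega_k.$$
The minimum is attained, since the constraints are closed and the energy tends to $+\infty$ when free points collide.

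**Lemma 7.3.** For $|A|\le K$ we have $\Theta(A)=I(\beta_0)+\tilde O(m)$.

*Proof.* The potential $\Gamma*\beta_0+(M-m)\Gamma(\cdot,S)$ is constant on $\Omega$ and no smaller outside $\Omega$. Hence
$$I(\sigma)\ge I(\beta_0)+\tfrac12\Gamma(\sigma-\beta_0,\sigma-\beta_0)-Cm,\tag{7.3}$$
with equality up to $O(m)$ if $\sigma$ is supported in $\overline\Omega$.

For the lower bound, take $v=0$ and dissolve the islands one after another. Lemma 6.4 applies at each step, because $\overline{D_\alpha(1)}$ does not meet $D_{\alpha'}(0.8)$ for $\alpha'\ne\alpha$. Since $\tau_2>r^4$, we get $I(\mathbf y,0)\ge I(\sigma)+n\sum\omega_k-\tilde O(m)$ for the resulting measure $\sigma$.

To bound $I(\sigma)$ we use the argument of Elkies; see [17]. Let $\Gamma_t$ be $\Gamma$ smoothed by the heat semigroup at time $t=M^{-2}$. This kernel is positive semidefinite, and
$$\Gamma_t\le\Gamma+Ct,\qquad\Gamma_t(x,x)\le C\log M,\qquad|(\Gamma-\Gamma_t)*\beta_0|\le CMt.$$
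It follows that $\Gamma(\sigma-\beta_0,\sigma-\beta_0)\ge-Cm\log M$. With (7.3), this proves the lower bound.

For the upper bound, put islands with $u_k=0$ in the discs chosen above. Let the free charge be $\beta_0$ restricted to the complement of the occupied discs. The total charge minus $\beta_0$ is $\sum\sigma_\alpha$, where $\sigma_\alpha=\mu_\alpha-\beta|_{D_\alpha(1)}$. By (6.1),
$$\tfrac12\Gamma(\sigma_\alpha,\sigma_\alpha)=\mathcal E^0(Z_\alpha)-\tfrac38s^2+\tilde O(s),\qquad P_l(\sigma_\alpha)=P_l(\mu_\alpha)+O(s\ell/l).$$
Using (6.2) and Lemma 6.3 with $R=1$, we find for every $v$
$$I\le I(\beta_0)+n\sum\omega_k+s^2\sum_\alpha\sum_{l\ge3}l\Big(\frac{\tau_l}2+r^{2l}\Big)|q_{\alpha,l}|^2+\tilde O(m).$$
The double sum is nonpositive. Lemma 7.2 completes the proof. ∎

Now let $\mathcal A$ be any set of $K$ types. **Choose $A\subset\mathcal A$ to minimize $\Theta(A)-ns^{7/6}|A|$.** Comparing with $\mathcal A$ and using Lemma 7.3, we get $ns^{7/6}(K-|A|)=\tilde O(nsK)$. Hence
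$$|A|\ge K/2.\tag{7.4}$$

**Lemma 7.4.** Let $\mathbf y$ attain $\Lambda(A)$ for this $A$, and let $v^*$ maximize $J(\mathbf y,\cdot)$. Then all constraints on $(\mathbf y,v^*)$ are strict. The configuration $x(\mathbf y,v^*)$ is $M^{-4}$-separated, and only $\tilde O(1)$ of its points lie within distance $2\ell s^{-3/4}$ of any free point.

*Proof. Step 1: the islands are intact.* Let $A'\subset A$ have one or two elements. Set $v_k=0$ for $k\in A'$ and dissolve the islands of these types. This gives a relaxed state $\mathbf y'$ of $A\setminus A'$. Let $v'$ maximize $I(\mathbf y',\cdot)$. Apply (7.2) with $v=(v',0)$, then (6.6), and then Lemma 7.2. We obtain a state $\hat{\mathbf y}$ of $A\setminus A'$ with
$$\Lambda(A)\ge\max_vJ(\hat{\mathbf y},v)+n\sum_{A'}\omega_k+cs^2\sum_{A'}(|u_k|^2+|v_k^*|^2)-\tilde O(s).\tag{7.5}$$
On the other hand, the choice of $A$ gives
$$\Lambda(A)\le\Lambda(A\setminus A')+n\sum_{A'}\omega_k+2ns^{7/6}.\tag{7.6}$$
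Therefore $|u_k|^2+|v_k^*|^2=\tilde O(s^{-5/6})=o(\delta^2)$.

Suppose that two centers are within $1.95\ell$ of each other, and let $A'$ consist of their types. Once one of the two islands is dissolved, its measure $\nu$ puts mass at least $cs$ in the disc $D(0.99)$ of the other. By (6.6), the right side of (7.5) then gains $cs^2$. This contradicts (7.6).

*Step 2: confinement in case (B).* Suppose that a state has a free point with $|\xi|\ge1/6$. Replace its orbit by a multiple of area measure on $\{|\xi|\le1/10\}\setminus\bigcup D_\alpha(0.8)$. This set has area at least $c$, since $m=o(M)$. The term $(M-m)\Gamma(\cdot,S)$ lowers the energy by at least $cnM$, and the other terms raise it by at most $Cnm$. By Lemma 7.2, the value $\max_vJ$ of the state exceeds the minimum for its set of types by at least $cM$.

This rules out such a free point in $\mathbf y$. By (7.5) and (7.6), it also rules one out in the states $\hat{\mathbf y}$. So no center has $|\xi|=1/5$.

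*Step 3: the free points.* Let $x$ be a free point in a chart disc $D$, and let $\nu$ be its harmonic measure on $\partial D$. The potential of $\delta_x-\nu$ is $G_D(x,\cdot)$, extended by zero, minus its mean. If $\sigma$ denotes all the other charges, then
$$I(\sigma+\delta_x)-I(\sigma+\nu)\ge\int_DG_D(x,\cdot)\,d(\sigma-\beta)-\tfrac12\Gamma(\nu,\nu)-C.$$
In the two applications below, $\Gamma*\nu\le C\log M$. We move the points of the orbit of $x$ one after another in this way. By Lemma 7.2 and the minimality of $\mathbf y$, a gain that holds for all $v$ cannot exceed $\tilde O(1)$.

If $x\in D_\alpha(0.9)$, take $D=D_\alpha(1)$. By (6.5) the gain is at least $cs$, which is impossible. So no free point lies in any $D_\alpha(0.9)$, and all constraints are strict.

Next take $D=D_e(s^{-1/2})$, centered at $x$. Then $\int G_D(x,\cdot)\,d\beta=O(1)$, while each other point within $2\ell s^{-3/4}$ of $x$ contributes at least $1$. So there are $\tilde O(1)$ such points.

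*Step 4: separation.* Let the free point $x$ move with its orbit, in an undilated conformal coordinate; use $\xi$ in case (B). Then $\max_vJ$ is the sum of
$$-n\sum_{x'}\log|x-x'|-\binom n2\log|x|$$
and an $M^2$-Lipschitz function, where $x'$ runs over the free points outside the orbit. Averaging over the circle of radius $M^{-3}$ about $x$ lowers $-\log|x-x'|$ by $\log^+(M^{-3}/|x-x'|)$. By minimality, $|x-x'|\ge M^{-3}/2$, and in case (B) also $|x|\ge M^{-3}/2$. Points of an island are at least $c\ell/s$ apart. The separation follows. ∎

*Proof of Proposition 2.4.* By Lemmas 7.1 and 7.4, $\max_vJ$ is smooth near the minimizing states, and each $x(\mathbf y,v^*)$ is a critical configuration of $E+T$.

The set $A$ can be recovered from the distances in this configuration, as follows.

- The points of the islands are exactly those with at least $s^{1/5}$ neighbors within distance $\ell s^{-3/4}$.
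- Joining such points when they are within that distance gives a graph whose components are the rings.
- Two rings of one island have Hausdorff distance less than $0.8\ell$. Rings of different islands have Hausdorff distance more than $1.1\ell$.

Counting the points on the rings gives the types. The outcome is unchanged by an isometry, and by moving each point at most $M^{-5}$.

It remains to count the sets $A$ that occur. There are at least $cM$ types, and $K=o(M)$. By (7.4), a given $A$ is contained in at most the fraction $(K/cM)^{K/2}\le e^{-K}$ of all sets $\mathcal A$. So at least $e^K$ different sets $A$ occur, and $K\ge M^{1-\epsilon}$. ∎

*Proof of Theorem 2.1.* Apply Proposition 2.4, with $\epsilon/2$ in place of $\epsilon$, to the function $T$ of Proposition 5.1. This gives at least $\exp(\rho^{1-\epsilon})$ solutions with $\int e^u=\rho$.

For each of them, $\{u>\sqrt M\}$ has a northern and a southern part. Each part has diameter less than $\pi/3$, and the two are more than $2\pi/3$ apart. A congruence between two solutions, composed if necessary with the reflection in the equator, matches the northern parts. It therefore brings the two configurations within distance $O(e^{-cM})$, which Proposition 2.4 excludes.

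Finally, $\{u>\sqrt M\}$ contains $2m>2$ points that are $M^{-4}$-separated, and its components have diameter $O(e^{-cM})$. Such a set is not invariant under all rotations about an axis. ∎

*Proof of Theorem 2.2.* Work in setting (A) with $T=0$. For each $A$ that occurs, let $\mathcal K_A$ be the compact set of configurations $x(\mathbf y,v^*)$ with $\mathbf y$ minimizing. Assertion 1 and the count have been proved. By Theorem EF, it suffices to show that $\mathcal K_A$ is stable. We use an isolating block in the sense of Conley [6].

Put $\mathcal H=\max_vJ$. Near the minimizing states, $\mathcal X$ fibers over the states, and $x(\mathbf y,v^*)$ is a nondegenerate critical point of $E$ on its fiber. By the Morse lemma with parameters,
$$E=\mathcal H(\mathbf y)+|w_+|^2-|w_-|^2,\tag{7.7}$$
where $w_\pm$ range over two Euclidean vector bundles. Choose a small $\eta>0$ such that $\Lambda(A)+\eta$ is a regular value of $\mathcal H$. The compact set
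$$\mathcal B=\{\mathcal H\le\Lambda(A)+\eta,\ |w_\pm|\le\eta\}$$
maps into any prescribed neighborhood of $\mathcal K_A$ when $\eta$ is small enough.

Use a Riemannian metric defined by metric connections on the bundles. Then $-\nabla E$ points strictly outward on the face $\mathcal B^-=\{|w_-|=\eta\}$, and strictly inward on the other faces. The same holds for every smooth function $C^1$-close to $E$. If such a function had no critical point in $\mathcal B$, its gradient flow would deform $\mathcal B$ onto $\mathcal B^-$. This is impossible, since $H_*(\mathcal B,\mathcal B^-;\mathbb Z_2)\ne0$ by the Thom isomorphism.

Functions of class $C^1$ are handled by approximation. Since $\mathcal X\to\Sigma^m$ is a submersion, $\mathcal K_A$ is stable. The final sentence of the theorem follows from the compactness of the isometry group. ∎

*Proof of Corollary 2.3.* An orthogonal map that preserves a configuration in $\mathcal K_A$ preserves each island, because the types are distinct. It fixes the direction of the sum of the points of each island. These are at least $K/2\ge c\ell^{-2}$ points of $\mathbb S^2$ at mutual distance at least $c\ell$. They cannot all lie on one great circle, so the map is the identity.

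Suppose that $u_\rho$ had nontrivial symmetries along a sequence $\rho\downarrow8\pi m$. Suitable powers of these symmetries stay away from the identity. A limit of such powers would be a nontrivial symmetry of a configuration in $\mathcal K_A$, which we have just excluded.

The polynomial $\prod_{i<j}|x_i-x_j|^2$ has finitely many critical values on $(\mathbb S^2)^m$. So a critical point of $E_m$ close to $\mathcal K_A$ has the same energy as $\mathcal K_A$. Lifting it to $\mathcal X$ and using (7.7), we see that it belongs to $\mathcal K_A$. Thus $\mathcal K_A$ is a union of components of the critical set, and $N(m)\ge\exp(m^{1-\epsilon})$ for large $m$.

For the upper bound, clear denominators in the critical point equations and adjoin a variable $t$ with $t\prod_{i<j}|x_i-x_j|^2=1$. The critical set becomes a real algebraic subset of $\mathbb R^{3m+1}$ defined by polynomials of degree at most $m^2$. By Milnor's bound [22], it has at most $m^2(2m^2-1)^{3m}\le e^{Cm\log m}$ components. ∎
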